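\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf Classification of $f(R)$ Models with Integrable Plane
Symmetric Vacuum Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several static plane symmetric vacuum solutions of metric $f(R)$
gravity are known, including the general solution for $f=R^n$. We
determine all non-linear analytic functions $f$ for which the field
equations of these spacetimes are integrable. The additional
conserved quantity may be a polynomial of any degree in the
velocities, or an algebraic function of them. There are exactly three
classes of models, with a linear, a quadratic and a cubic conserved
quantity respectively. Each has an elementary general solution. If
$f$ is algebraic and lies outside these classes, we prove that there
is not even a first integral expressible by quadratures. This applies
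to every non-linear rational $f$ other than a pure power.
\end{abstract}

\section{Introduction}

The static plane symmetric vacuum equations of general relativity
(GR) can be solved completely, with or without a cosmological
constant \cite{taub,nh}. The problem is harder in $f(R)$ gravity,
where the scalar curvature becomes dynamical. This theory provides
well-known models of inflation \cite{star} and of late acceleration
\cite{cdtt,hs}, and so it is natural to ask which of its models can
be solved exactly.

Multam\"aki and Vilja \cite{mv} considered the vacuum equations with
spherical symmetry and Azadi et al.\ \cite{az} those with cylindrical
symmetry. Sharif and Shamir \cite{ss} took up plane symmetry and
obtained three solutions of constant scalar curvature. Solutions of
non-constant curvature were discussed by Yavari \cite{ya} and Shamir
\cite{sh}. Dimakis et al.\ \cite{dgp} found the general solution for
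$f=R^n$ by means of conserved quantities linear in the momenta. These
works provide solvable examples but do not decide which other models
are solvable.

The corresponding question in cosmology has mostly been studied for
isotropic metrics. Paliathanasis et al.\ \cite{ptb} selected $f(R)$
models by Noether point symmetries, among them $(R-R_0)^{7/8}$.
Paliathanasis \cite{pa} argued from singularity analysis that the
isotropic Starobinsky model is integrable. Fr\'e et al.\ \cite{fss}
and Sokolov and Sorin \cite{so} gave lists of integrable scalar field
potentials, and Gavrilov et al.\ \cite{gim} solved anisotropic models
which reduce to Liouville and Toda equations. In the opposite
direction, Maciejewski et al.\ \cite{mpss} proved non-integrability
for particular scalar field cosmologies. Kozlov and Treshchev
\cite{kt} classified the systems with polynomial integrals when the
kinetic energy is positive and the potential is assumed to be a
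finite sum of real exponentials. Such sums with indefinite kinetic
energy were examined in \cite{et}.

In this paper, we leave $f$ arbitrary and make no assumption on the
scalar curvature. Writing $F=df/dR$, we prove that the static plane
symmetric vacuum equations of a non-linear analytic model are
integrable if and only if one of the equations
\begin{align}
&RF=nf,\label{f1}\\
&F^2+[(10-6k)RF+(12k-13)f]f_{RR}=0,\label{f2}\\
&F^2+(28RF-31f)f_{RR}=0\label{f3}
\end{align}
holds, where $n$ and $k$ are real constants. These classes lead to
Liouville and Toda equations, whose integration is familiar
\cite{fss,gim}. The new result is that there are no others, whatever
the degree of the conserved quantity. Section \textbf{2} fixes the
notation. In section \textbf{3}, we reduce the field equations and
solve them for the three classes. Section \textbf{4} shows that the
list is complete, and section \textbf{5} deals with integration by
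quadratures. The final section contains a summary and some
consequences.

\section{Basic Equations of $f(R)$ Gravity}

We use the metric approach and the conventions of \cite{ss}. The
vacuum field equations and their trace are
\begin{align}
&FR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F
+g_{\mu\nu}\Box F=0,\label{fe}\\
&FR-2f+3\Box F=0.\label{tr}
\end{align}
Let $f$ be real analytic on an interval and non-linear, i.e.,
$f_{RR}\not\equiv0$. We work on a subinterval where $F$, $f_{RR}$ and
$RF-f$ do not vanish. Changing the sign of $f$ if necessary, we take
$F>0$. We can then use the scalar field and the Einstein frame
potential
\begin{equation}\label{V}
\phi=3\ln F,\qquad V(\phi)=\frac{3(RF-f)}{F^2}.
\end{equation}
A prime will denote the derivative of a function of one variable with
respect to its argument. Differentiation gives
\begin{equation}\label{dV}
V'=\frac{2f-RF}{F^2},\qquad V''=\frac{F^2/f_{RR}+RF-4f}{3F^2},
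\end{equation}
so that the model is recovered from its potential by
\begin{equation}\label{par}
R=e^{\phi/3}(V'+\tfrac23V),\qquad f=e^{2\phi/3}(V'+\tfrac13V).
\end{equation}
By Eqs.(\ref{V}) and (\ref{dV}), the conditions (\ref{f1})-(\ref{f3})
are respectively equivalent to
\begin{equation}\label{list}
V'=\gamma V,\qquad V''+2kV'+V=0,\qquad V''+3V=0,
\end{equation}
where $\gamma=(2-n)/(3n-3)$.

\section{Plane Symmetric Vacuum Solutions}

We first write the field equations as a mechanical system with two
degrees of freedom and then solve it for the potentials (\ref{list}).

\subsection{Reduction of the Field Equations}

With proper distance as coordinate, a static plane symmetric metric
reads
\begin{equation}
ds^2=e^{2\mu(x)}dt^2-dx^2-e^{2\lambda(x)}(dy^2+dz^2).
\end{equation}
Put $\Omega=e^{\mu+2\lambda}$. Then $\Box F=-(\Omega F')'/\Omega$ and
\begin{equation}\label{ric}
R^t_t=\frac{(\Omega\mu')'}{\Omega},\quad
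R^y_y=R^z_z=\frac{(\Omega\lambda')'}{\Omega},\quad
R^x_x=\frac R2-2\mu'\lambda'-\lambda'^2.
\end{equation}
Equations (\ref{fe}) and (\ref{tr}) become
\begin{align}
&(F\Omega\mu')'=(F\Omega\lambda')'=\tfrac16\Omega(2RF-f),\qquad
(\Omega F')'=\tfrac13\Omega(RF-2f),\label{e1}\\
&F(2\mu'\lambda'+\lambda'^2)+(\mu'+2\lambda')F'=\tfrac12(RF-f).
\label{e2}
\end{align}
Here $R$ may be treated as an independent unknown. Indeed, by
Eq.(\ref{ric}) the Ricci scalar is
$2\Omega''/\Omega-4\mu'\lambda'-2\lambda'^2$, and this equals $R$ by
Eqs.(\ref{e1}) and (\ref{e2}).

Now define $e^\alpha=F^3\Omega^2$ and $d\tau=dx/(F\Omega)$, and denote
$d/d\tau$ by a dot. It follows that $\kappa=\dot\mu-\dot\lambda$ is
constant and that
\begin{align}
&\ddot\alpha=e^\alpha V,\qquad\ddot\phi=-e^\alpha V',\label{sys}\\
&E\equiv\dot\alpha^2-\dot\phi^2-2e^\alpha V=4\kappa^2.
\end{align}
The quantity $E$ is conserved by the system (\ref{sys}). Conversely,
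each solution of this system with $E\geq0$ gives the vacuum metric
\begin{equation}\label{met}
ds^2=e^{(\alpha-\phi)/3}\left[e^{4\kappa\tau/3}dt^2
-e^{-2\kappa\tau/3}(dy^2+dz^2)\right]-e^{\alpha-\phi/3}d\tau^2.
\end{equation}

The system (\ref{sys}) is Hamiltonian, so one more conserved quantity
makes it integrable in the sense of Liouville. Let $a=\dot\alpha$ and
$b=\dot\phi$, and let $\mathcal M$ be the field of meromorphic
functions of $\phi$ on a small complex disc about a point of our
interval. We call the model \emph{integrable} if the system has a
first integral, functionally independent of $E$, which is either
\begin{itemize}
\item[(i)] a polynomial in $a,b$ whose coefficients are analytic
functions of $\alpha,\phi$ on some open set, or
\item[(ii)] algebraic over the field $\mathcal M(a,b,e^\alpha)$.
\end{itemize}

\subsection{Constant Curvature Solutions}

We shall repeatedly use the Liouville equation $\ddot u=Ce^u$. Its
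general solution is
\begin{equation}\label{liou}
e^u=\psi^{-2},\qquad\ddot\psi=\omega^2\psi,\qquad
\dot\psi^2-\omega^2\psi^2=C/2,
\end{equation}
where $\omega^2$ is a constant. Thus $\psi$ is a hyperbolic,
trigonometric or linear function of $\tau$.

Constant curvature requires $V'=0$, and then $\alpha$ obeys the
Liouville equation. This gives the metrics of \cite{taub,nh}. The
three solutions of \cite{ss} are Taub's metric ($V=0$,
$\alpha=-2\kappa\tau$), a flat metric ($V=0$, $\alpha=2\kappa\tau$)
and anti-de Sitter spacetime ($V>0$, $\kappa=0$).

\subsection{General Solutions}

For each potential in Eq.(\ref{list}) we give a conserved quantity
$I$, which is verified by differentiation, together with the general
solution.

\subsection*{Case I}

For $V=Ae^{\gamma\phi}$, we have $I=b+\gamma a$. Hence
$\phi+\gamma\alpha$ is linear in $\tau$, while $u=\alpha+\gamma\phi$
is given by Eq.(\ref{liou}) with $C=(1-\gamma^2)A$. If $\gamma^2=1$,
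then $u$ is linear and $\alpha$ follows from $\ddot\alpha=Ae^u$.
These are the solutions of \cite{dgp}.

\subsection*{Case II}

For $V''+2kV'+V=0$, we have
\begin{equation}
I=ab-kb^2+e^\alpha V'.
\end{equation}
If $k^2\neq1$, then $V=A_1e^{\gamma\phi}+A_2e^{\phi/\gamma}$, where
$\gamma+1/\gamma=-2k$. The combinations $\alpha+\gamma\phi$ and
$\alpha+\phi/\gamma$ obey Liouville equations with
$C_1=(1-\gamma^2)A_1$ and $C_2=(1-\gamma^{-2})A_2$. In terms of the
corresponding functions $\psi_1,\psi_2$, we get
\begin{equation}
e^\phi=\Big(\frac{\psi_1}{\psi_2}\Big)^{\frac{2\gamma}{1-\gamma^2}},
\quad
e^\alpha=\Big(\frac{\psi_2^{\gamma^2}}{\psi_1}\Big)^{\frac2{1-\gamma^2}},
\quad
\kappa^2=\frac{\omega_1^2-\gamma^2\omega_2^2}{1-\gamma^2}.
\end{equation}
When $|k|<1$, the real solutions have $\psi_2=\bar\psi_1$.

The value $k=13/12$ gives $f=cR^{5/7}-2\Lambda$ and $k=5/3$ gives
$f=c(R-R_0)^{7/8}$. For instance, the general solution of the latter
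model is
\begin{equation}
ds^2=\frac{e^{4\kappa\tau/3}dt^2-e^{-2\kappa\tau/3}(dy^2+dz^2)}
{\psi_1^{1/2}\psi_2^{1/6}}-\frac{d\tau^2}{\psi_1^2},\qquad
R=R_0+\frac{\psi_1^2}{\psi_2^2},
\end{equation}
with $C_1=8R_0/3$, $C_2=24/7$ and $8\kappa^2=9\omega_1^2-\omega_2^2$.

If $k^2=1$, then $V=(A+B\phi)e^{\gamma\phi}$ with $\gamma=-k$, and we
may assume $B\neq0$. Now $u=\alpha+\gamma\phi$ satisfies
$\ddot u=-\gamma Be^u$, and $A+\gamma B+B\phi$ satisfies the
linearization of this equation. It is therefore a linear combination
of the derivatives of $u$ with respect to its two integration
constants.

\subsection*{Case III}

For $V''+3V=0$, we have
\begin{equation}
I=b^3+3a^2b+3e^\alpha(aV'+bV).
\end{equation}
Write $V=Ae^{i\sqrt3\phi}+\bar Ae^{-i\sqrt3\phi}$ and
$e^U=2Ae^{\alpha+i\sqrt3\phi}$. Then $\ddot U=2e^U-e^{\bar U}$, which
is a real form of the $A_2$ Toda system. The substitution
$e^U=\bar T/T^2$ turns it into
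\begin{equation}\label{toda}
\dot T^2-T\ddot T=\bar T.
\end{equation}
Inserting this expression for $\bar T$ in the conjugate equation
shows that the Wronskian of $T,\dot T,\ddot T$ is $-1$. These three
functions therefore solve one equation $\dddot w=c_1\dot w+c_2w$.
Differentiating it for $w=T$ and $w=\dot T$ shows that $c_1,c_2$ are
constant. Thus $T$ is a sum of three exponentials or a confluent
limit of such a sum, and Eq.(\ref{toda}) reduces to algebraic
relations among the constants.

\section{Classification of the Integrable Models}

We now assume integrability and derive Eq.(\ref{list}). The potential
is allowed to be complex until the last step.

\subsection{A Rationality Condition}

We begin by reducing type (i) to type (ii). The scaling operator
$S=\partial_\alpha+\frac12(a\partial_a+b\partial_b)$ maps first
integrals to first integrals, and $SE=E$. The leading part of a
polynomial integral of degree $m$ is a Killing tensor of the flat
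plane, i.e., a form of degree $m$ in $a$, $b$ and $J=\alpha b-\phi a$.
Hence the integrals of degree at most $m$ form a finite dimensional
space. On leading parts of degree $m$, $S$ acts as $m/2+b\partial_J$,
where $b\partial_J$ is nilpotent.

Take an integral of least degree $m$ which is not a polynomial in
$E$. Its leading part is not a constant multiple of
$(a^2-b^2)^{m/2}$. Project it on the generalized eigenspace of $S$
for the eigenvalue $m/2$. This leaves the leading part unchanged, and
every non-zero element of that eigenspace has degree $m$. Next apply
$S-m/2$ as long as the result is non-zero. We obtain an integral with
$SI=mI/2$ whose leading part is either the original one or divisible
by $b$. Hence $I$ is not a multiple of $E^{m/2}$, and so it is not a
function of $E$. It is a polynomial in $a,b,e^{\alpha/2}$ over
$\mathcal M$ and thus of type (ii).

For an integral of type (ii), the coefficients of its monic minimal
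polynomial are first integrals in $\mathcal M(a,b,e^\alpha)$, and one
of them is independent of $E$. We restrict it to a generic level of
$E$, which can be scaled to $E=1$. On this level the flow (\ref{sys})
is given by the vector field
\begin{equation}\label{X}
X=b\partial_\phi+Z(\partial_a-h\partial_b),\qquad
Z=\frac{a^2-b^2-1}{2},\qquad h=\frac{V'}{V}.
\end{equation}
Thus $X$ has a non-constant first integral $I\in\mathcal M(a,b)$.

The conic $Z=0$ is invariant and represents the Kasner limit. Near
$(a,b)=(1,0)$ we may use the variables $\phi,b,Z$, in which
\[
X=b\partial_\phi-hZ\partial_b+(a+hb)Z\partial_Z,\qquad
a=\sqrt{1+b^2+2Z}.
\]
We look for a formal first integral $W=b+\sum_{n\geq1}W_n(\phi,b)Z^n$.
The equation $XW=0$ expresses $L_nW_n$ through the preceding terms,
where
\[
L_n=n(\sqrt{1+b^2}+hb)+b\partial_\phi.
\]
In particular, $L_1W_1=h$. Since $L_n=n+O(b)$, this operator is
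invertible on power series in $b$ for $n\neq0$. Hence $W$ exists, and
every formal first integral is determined by its value at $Z=0$.
Moreover, the Taylor coefficients of $W$ in $a-1$ and $b$ are
universal polynomials in $h,h',h'',\dots$. Returning to the variables
$\phi,a,b$, we define the power series
\begin{equation}
s=\frac{W_a}{W_b},\qquad r=\frac{W_\phi}{W_b}=\frac{Z(h-s)}{b}.
\end{equation}

Expand $I$ in powers of $Z$, with Laurent series in $b$ as
coefficients. Its lowest term $cZ^n$ satisfies $L_nc=0$, so $n=0$ and
$c=c(b)$. The first integral $I-c(W)$ has positive order in $Z$ and
therefore vanishes by the same argument. Consequently $s=I_a/I_b$,
and we arrive at the condition
\begin{equation}\label{P}
s\text{ and }r\text{ are rational in }a,b\text{ over }\mathcal M.
\end{equation}
This is the only consequence of integrability needed below. We shall
use two of its properties.

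First, an identity $Q_2s=Q_1$ with polynomials $Q_1,Q_2$ of bounded
degree in $a,b$ is a linear system for finitely many coefficients. It
has a non-zero solution exactly when all its maximal minors vanish.
For a given degree bound, condition (\ref{P}) is thus a set of
polynomial equations in $h,h',\dots$ with constant coefficients. It
is preserved by analytic continuation, by locally uniform limits of
$h$ and by isomorphisms of differential fields over $\mathbb C$.

Second, by Cramer's rule the numerator and denominator of $r$ can be
taken with coefficients in $\mathbb C[h,h',\dots]$. Suppose that $h$
is a convergent power series in $\phi-\phi_0$, in $1/\phi$ or in
$e^{\delta\phi}$. Division of series then shows that every
coefficient in the corresponding expansion of $r$ is a rational
function of $a,b$.

\subsection{Form of the Potential}

This step is a version of Poincar\'e's small divisor argument
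\cite{po}. On the conic $Z=0$ we have $s=aW_1/(1-bW_1)$. Hence
$G=VW_1$ is rational over $\mathcal M$ in the parameter $\ell$ of the
conic, where $a=(\ell+1/\ell)/2$ and $b=(\ell-1/\ell)/2$. The
equation $L_1W_1=h$ becomes
\begin{equation}\label{G}
aG+bG_\phi=V'.
\end{equation}
If the position of a pole of $G$ in $\ell$ depended on $\phi$, then
$bG_\phi$ would have a pole of higher order than the other terms.
Thus the poles are fixed, and $G$ is a finite sum
$\sum_jc_j(\phi)G_j(\ell)$ with $G_j\in\mathbb C(\ell)$. On the other
hand, the power series solution of Eq.(\ref{G}) is
\[
aG=\sum_{n\geq0}(-b/a)^nV^{(n+1)}.
\]
Since $b/a$ is a local parameter at $\ell=1$, all derivatives of $V$
lie in the span of the finitely many functions $c_j$. So $V$
satisfies a linear equation with constant coefficients, and
\begin{equation}\label{exp}
V=\sum_{\gamma\in\Gamma}P_\gamma(\phi)e^{\gamma\phi},
\end{equation}
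where $\Gamma\subset\mathbb C$ is finite and the $P_\gamma$ are
non-zero polynomials. From now on $\phi$ ranges over the whole
complex plane.

\subsection{Two Necessary Conditions}

The first condition comes from the constant curvature solutions,
including the complex ones. It is in the spirit of the variational
method of \cite{mr,mpss}, but we derive it directly. Let $h$ have a
zero, which we move to the origin, so that $h=m\phi^j+\cdots$ with
$m\neq0$ and $j\geq1$. Put $Z_0=(a^2-1)/2$ and expand $W$ and $r$ in
powers of $\phi$ and $b$. All coefficients of $r$ must be rational in
$a$.

Suppose that $j\geq2$. We have $X(W-b)=Zh$, and $W-b$ vanishes on the
conic. Its lowest homogeneous part in $\phi,b$ therefore vanishes at
$a=1$. The part of $X$ which preserves the degree in $\phi,b$ is
$b\partial_\phi+Z_0\partial_a$. It is injective on forms vanishing at
$a=1$, as one sees from the lowest power of $a-1$. Hence the lowest
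part has degree $j$, say $w_0\phi^j+w_1\phi^{j-1}b+\cdots$, and
\[
w_0'=m,\qquad Z_0w_1'=-jw_0.
\]
This gives $w_0=m(a-1)$ and $w_1=-2jm\ln[(a+1)/2]$. But $(j-1)w_1$ is
the coefficient of $\phi^{j-2}b$ in $r$, which is a contradiction.

Thus $j=1$. The linear part $p(a)b+q(a)\phi$ of $W$ satisfies
$q=-Z_0p'$, $q'=mp$ and $p(1)=1$, so that
\begin{equation}\label{leg}
[(a^2-1)p']'+2mp=0.
\end{equation}
The constant term of $r$ is $-Z_0p'/p$, so $p'/p$ is rational. Both
exponents of the Legendre equation (\ref{leg}) vanish at $a=\pm1$,
and a logarithmic term is incompatible with a single valued $p'/p$.
Hence $p$ is entire. As infinity is a regular singular point, $p$ is
a polynomial. Its degree $\nu$ satisfies $\nu(\nu+1)=-2m\neq0$. We
conclude that
\begin{equation}\label{C1}
\text{every pole of }1/h\text{ is simple, with residue }
-\frac{2}{\nu(\nu+1)}\in[-1,0).
\end{equation}

The second condition is the analogue of the Cartan integer condition
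of \cite{kt}. For a constant $\gamma$, put $c=b+\gamma a$ and use the
variables $\phi,a,c$. Then
\begin{equation}\label{Xc}
X=b\partial_\phi+Z\partial_a-(h-\gamma)Z\partial_c,\quad
2Z=(1-\gamma^2)a^2+2\gamma ca-c^2-1,
\end{equation}
and $Z_a=a+\gamma b$. The first integral $Y=W+\gamma\sqrt{1+W^2}$
equals $c$ on the conic and satisfies $Y_\phi/Y_c=r$. If
$h\equiv\gamma$, then $Y\equiv c$ by uniqueness.

Let $Ve^{-\gamma\phi}$ be a non-constant polynomial in one
exponential, with non-zero constant term. Let
$\hat\gamma=\gamma+\epsilon$ be the exponent of the next non-zero
term of $V$. Then $h=\gamma+me^{\epsilon\phi}+\cdots$ with $m\neq0$,
and we can write $Y=c+e^{\epsilon\phi}Z\chi+\cdots$. Since
$r=\epsilon e^{\epsilon\phi}Z\chi+\cdots$, the function $\chi(a,c)$
is rational. The equation $XY=0$ gives
\begin{equation}\label{chi}
Z\chi_a+(a+\hat\gamma b)\chi=m.
\end{equation}
For generic $c$, a pole of $\chi$ in $a$ can occur only at a root of
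$Z$, and these roots are simple. A pole of order $n$ would require
$n(a+\gamma b)=a+\hat\gamma b$ on the whole conic, which is
impossible because $\hat\gamma\neq\gamma$. Thus $\chi$ is a non-zero
polynomial in $a$, of some degree $N\geq0$. The coefficient of
$a^{N+1}$ in Eq.(\ref{chi}) yields
$N(1-\gamma^2)+2(1-\gamma\hat\gamma)=0$. It follows that
\begin{equation}\label{C2}
\gamma\neq0,\pm1,\qquad
\hat\gamma-\gamma=\Big(1+\frac N2\Big)\Big(\frac1\gamma-\gamma\Big).
\end{equation}

\subsection{Solution of the Conditions}

We treat two special forms of the potential (\ref{exp}) and then
reduce the general form to them.

\subsection*{Case A: A Single Exponent}

Let $V=P(\phi)e^{\gamma\phi}$, where $P$ has degree $d\geq1$. Then
$h=\gamma+d/\phi+\cdots$ and $Y=c+Y_1/\phi+\cdots$. Since
$r=-Y_1/\phi^2+\cdots$, the function $Y_1$ is rational. By
Eq.(\ref{Xc}), $\partial_aY_1=d$, and $Y_1$ vanishes on the conic.
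Hence $Y_1=d\,[a-a_*(c)]$, where $a_*$ is a root of $Z$. For
$\gamma^2\neq1$ this root is not rational, because the discriminant
$4(c^2+1-\gamma^2)$ is not a square. Therefore $\gamma^2=1$.

Now $1/h=P/Q$, where $Q=\gamma P+P'$ has degree $d$. At infinity
$1/h=\gamma-d/\phi+\cdots$, so the residues add up to $-d$. By
Eq.(\ref{C1}), there are exactly $d$ poles and each has residue $-1$.
This means that $P/Q=\gamma-Q'/Q$. Substituting $P=\gamma Q-Q'$ in
the definition of $Q$, we get $Q''=0$. Thus a single exponent allows
only
\begin{equation}\label{A}
V=Ae^{\gamma\phi}\qquad\text{or}\qquad V=(A+B\phi)e^{\pm\phi}.
\end{equation}

\subsection*{Case B: Commensurable Differences of Exponents}

Let $V=\sum_{j=0}^nA_je^{(\gamma+j\delta)\phi}$ with $n\geq1$,
$\delta\neq0$ and constants $A_j$ such that $A_0A_n\neq0$. Put
$\tilde\gamma=\gamma+n\delta$. Condition (\ref{C2}) applies at both
ends $\gamma$ and $\tilde\gamma$, with integers $N$ and $\tilde N$.
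Let $\theta$ and $\tilde\theta$ be the fractions of the segment
$[\gamma,\tilde\gamma]$ occupied by the first and the last gap
between the exponents actually present. Dividing the two conditions
by $\tilde\gamma-\gamma$ and $\gamma-\tilde\gamma$ respectively and
combining them, we obtain
\begin{equation}\label{sum}
\frac{2\theta}{2+N}+\frac{2\tilde\theta}{2+\tilde N}
=1+\frac1{\gamma\tilde\gamma}.
\end{equation}

The form $d\phi/h$ is rational in $\zeta=e^{\delta\phi}$. Its
residues at $\zeta=0$ and $\zeta=\infty$ are $1/(\delta\gamma)$ and
$-1/(\delta\tilde\gamma)$. The remaining residues therefore add up to
the non-zero number $-n/(\gamma\tilde\gamma)$. All of them are
negative by Eq.(\ref{C1}), so $\gamma\tilde\gamma$ is real and
positive. Equation (\ref{sum}) then gives $\theta+\tilde\theta>1$.
Three or more terms would imply $\theta+\tilde\theta\leq1$, and hence
$V$ has exactly two terms.

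With $\theta=\tilde\theta=1$, Eq.(\ref{sum}) implies $N\tilde N<4$.
If $N\tilde N=0$, then $\gamma\tilde\gamma=1$ by Eq.(\ref{C2}).
Otherwise $(N,\tilde N)$ is $(1,1)$, $(1,2)$ or $(1,3)$ up to order,
and $\gamma\tilde\gamma$ is $3$, $6$ or $15$. Using
$\gamma^2=1-2(\gamma\tilde\gamma-1)/N$ and its counterpart for
$\tilde\gamma$, we are left with
\begin{equation}\label{B}
\gamma\tilde\gamma=1\quad\text{or}\quad
(\gamma^2,\tilde\gamma^2)=(-3,-3),\ (-9,-4),\ (-27,-\tfrac{25}{3}).
\end{equation}

\subsection*{Case C: The General Potential}

Let $\Gamma$ have at least two elements and let
$\Delta\subset\mathbb C$ be its span over $\mathbb Q$. We regard
$\Gamma$ as a subset of the real vector space
$\Delta\otimes_{\mathbb Q}\mathbb R$. For a linear functional $\rho$
on this space and $\eta>0$, the substitution
\begin{equation}\label{sub}
P(\phi)e^{\gamma\phi}\longrightarrow
\eta^{\rho(\gamma)}P(\phi+\eta)e^{\gamma\phi}
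\end{equation}
is an automorphism of the differential ring of exponential
polynomials with exponents in $\Delta$. It preserves condition
(\ref{P}) with the same degree bound. We divide the transformed
potential by its highest power of $\eta$ and let $\eta\to\infty$. The
limit $V_\rho$ again satisfies (\ref{P}). It consists of the terms of
$V$ for which $\rho(\gamma)+\deg P_\gamma$ is maximal, with each
$P_\gamma$ replaced by its leading coefficient.

These sets of terms correspond to the upper faces of the convex hull
of the points $(\gamma,\deg P_\gamma)$. The upper faces project to a
polyhedral subdivision of the convex hull of $\Gamma$. Along an edge
$[\gamma,\tilde\gamma]$, the differences of exponents are rational
multiples of one another, so that Case B applies to $V_\rho$. By
Eq.(\ref{C2}), $\tilde\gamma-\gamma$ is then a positive rational
multiple of $1/\gamma-\gamma$. Any two edges with a common vertex
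$\gamma$ would thus leave it in the same direction, which is
impossible. The subdivision therefore consists of one segment
$[\gamma,\tilde\gamma]$, and $\gamma^2,\tilde\gamma^2\neq1$.

We now repeat the substitution (\ref{sub}) without the shift of
$\phi$, choosing $\rho$ maximal at $\gamma$ only. The limit
$P_\gamma e^{\gamma\phi}$ satisfies (\ref{P}), so $P_\gamma$ is
constant by Case A. The same holds for $P_{\tilde\gamma}$. The upper
edge thus has height zero, and all the polynomials are constant.
Hence $V$ itself is of the form considered in Case B.

It remains to use the reality of $V$, which makes $\Gamma$ invariant
under complex conjugation. This excludes the last two pairs in
Eq.(\ref{B}), while $(-3,-3)$ gives $V''+3V=0$. The case
$\gamma\tilde\gamma=1$ and the second potential in Eq.(\ref{A}) give
$V''+2kV'+V=0$ with real $k$. The first potential in Eq.(\ref{A})
gives $V'=\gamma V$ with real $\gamma$. The resulting equation for
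$f$ extends to its whole interval by analyticity. Together with
section \textbf{3}, this proves the following.

\medskip\noindent{\bf Theorem 1.} {\it The static plane symmetric
vacuum equations of a non-linear real analytic model $f(R)$ are
integrable if and only if $f$ satisfies Eq.(\ref{f1}), (\ref{f2}) or
(\ref{f3}). In that case there is an additional conserved quantity of
degree at most three, and the general metric (\ref{met}) is
elementary in $\tau$.}

\section{Integration by Quadratures}

A model outside this list might still have a transcendental first
integral which can be written in closed form. We exclude this under
one further assumption:
\begin{quote}
$(*)$ $R$ and $f$ extend to meromorphic functions on a connected
Riemann surface $\Sigma$ on which $F$ has a zero or a pole.
\end{quote}
Every non-linear algebraic $f$ satisfies $(*)$, since $F$ is then a
non-constant function on a compact surface. So does any $f$ which is
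meromorphic in a complex domain containing a zero or a pole of $F$.

Let $K$ be the field of rational functions of $a,b$ with coefficients
meromorphic on $\Sigma$. Following \cite{si}, a function is called
Liouvillian if it lies in a field obtained from $K$ by finitely many
adjunctions of algebraic functions, integrals of closed one-forms and
exponentials of such integrals. Suppose that $X$ has a non-constant
Liouvillian first integral $\Phi$. Differentiating $X\Phi/b=0$ with
respect to $a$ and $b$, we find that $\Phi_b\neq0$ and that
$\sigma=\Phi_a/\Phi_b$ satisfies
\begin{equation}\label{ricc}
X\sigma=-(\sigma-h)\left[a+(b+Z/b)\sigma\right].
\end{equation}
This Riccati equation states that the plane field spanned by $X$ and
$\partial_a-\sigma\partial_b$ is closed under Lie brackets.

A classical descent argument (cf.\ \cite{ko}) gives a solution which
is algebraic over $K$. Suppose that $\sigma$ is algebraic over
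$L(\vartheta)$, where $\vartheta$ is a transcendental element
adjoined to a field $L$ of the tower. Expand $\sigma$ as a Puiseux
series in $1/\vartheta$ over the algebraic closure of $L$. Since
$X\vartheta$ or $X\vartheta/\vartheta$ lies in $L$, the operator $X$
does not raise the degree in $\vartheta$. The quadratic term in
Eq.(\ref{ricc}) therefore rules out positive powers, and the constant
term of the series is again a solution. After finitely many steps, we
may assume that $\sigma$ is algebraic over $K$.

At a zero or pole of $F$, choose a local parameter $\zeta$ with
$F=\zeta^n$, $n\neq0$. Then $\partial_\phi=\zeta\partial_\zeta/(3n)$,
and $h$ is holomorphic at $\zeta=0$ with some value $\gamma$. Hence
$W$ is a power series in $\zeta,b,Z$, and we may use it as a variable
in place of $b$. This embeds $K$ in the algebraically closed field
$\mathcal F$ of Puiseux series in $Z$, over Puiseux series in
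$\zeta$, over Puiseux series in $W$. In these variables,
\[
\frac{X}{a+hb}=Z\partial_Z+v\partial_\phi,\qquad v=\frac{b}{a+hb}.
\]
The power series $v$ reduces at $\zeta=Z=0$ to the non-constant
function $v_0=W/(\sqrt{1+W^2}+\gamma W)$.

We claim that $s$ is the only solution of Eq.(\ref{ricc}) in
$\mathcal F$. The plane field of any other solution does not
annihilate $W$, and so it contains a vector field
$\partial_W+\xi\partial_\phi$ with $\xi\in\mathcal F$. The bracket of
this field with $Z\partial_Z+v\partial_\phi$ is a multiple of
$\partial_\phi$, so it lies in the plane only if it vanishes. Thus
\begin{equation}\label{xi}
Z\xi_Z+v\xi_\phi-v_\phi\xi=v_W.
\end{equation}
Order the monomials $Z^i\zeta^j$ lexicographically. The lowest term
on the right is $v_0'(W)$, of order $(0,0)$. Let $c(W)Z^i\zeta^j$ be
the lowest term of $\xi$. The left side equals
\[
\Big(i+\frac{jv_0}{3n}\Big)c(W)Z^i\zeta^j+\text{higher terms}.
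\]
If $(i,j)\neq(0,0)$, the displayed term is non-zero and has the wrong
order. If $(i,j)=(0,0)$, it vanishes and only higher terms remain. So
Eq.(\ref{xi}) has no solution, which proves the claim.

Every conjugate of $\sigma$ over $K$ solves Eq.(\ref{ricc}) in
$\mathcal F$ and hence equals $s$. It follows that $s\in K$. The
minors of section \textbf{4.1} then vanish throughout $\Sigma$, so
condition (\ref{P}) holds and $V$ satisfies one of the equations
(\ref{list}). As $V$ is single valued in $\zeta$, its exponents are
rational and its polynomial factors are constant. Therefore
\begin{equation}\label{alg}
V=AF^p\qquad\text{or}\qquad V=A_1F^p+A_2F^q,\quad pq=9,
\end{equation}
with rational $p,q$. Conversely, the integrals of Cases I and II give
non-constant first integrals of $X$ in $K$.

Finally, suppose that $f$ is rational and that $V$ has two distinct
terms. Equation (\ref{par}) gives
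\[
3R=(p+2)A_1F^{p+1}+(q+2)A_2F^{q+1}.
\]
Write $F=\zeta^n$ with the least $n>0$ for which $R$ is a Laurent
polynomial in $\zeta$. Then
$\mathbb C(\zeta)=\mathbb C(R,F)=\mathbb C(R)$, so $R$ has degree one
in $\zeta$. Only one non-constant power can occur, and hence $p$ or
$q$ is $-1$ or $-2$. This gives $R-R_0\propto F^{-8}$ or
$R\propto F^{-7/2}$, and neither has degree one. We have obtained the
following result.

\medskip\noindent{\bf Theorem 2.} {\it Let $f$ be non-linear and
satisfy $(*)$. The reduced field equations (\ref{X}) have a
non-constant Liouvillian first integral if and only if $V$ has the
form (\ref{alg}). If $f$ is rational, this happens only for
$f=cR^n$.}

\section{Summary and Conclusion}

We have found all analytic $f(R)$ models whose static plane symmetric
vacuum equations are integrable. Apart from GR, they are the power
laws and the solutions of Eqs.(\ref{f2}) and (\ref{f3}). For each
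class the general metric is elementary, and conserved quantities of
degree higher than three produce no further models.

Most models of physical interest lie outside the list. If $f$ is
analytic at $R=0$ with $f(0)=0$ and $F(0)\neq0$, then Eqs.(\ref{f2})
and (\ref{f3}) fail at $R=0$, while Eq.(\ref{f1}) forces $n=1$. Hence
GR is the only integrable analytic model with a Minkowski vacuum and
an Einstein-Hilbert term. By Theorem 2, not even a Liouvillian first
integral exists for $R+\beta R^2-2\Lambda$ or $R-\beta/R$ with
$\beta\neq0$, or for the non-linear Hu-Sawicki models with integer
exponent. This does not conflict with \cite{pa}, which concerns
isotropic metrics and a different notion of integrability.

The reduction of section \textbf{3.1} applies equally to three
distinct metric functions $e^{2\lambda_i}$, with
$E=2\sum_{i<j}(\dot\lambda_i-\dot\lambda_j)^2$. For Bianchi type I
spacetimes, only the sign of $V$ changes in addition. Both theorems
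therefore hold for these vacuum metrics as well.

Our results concern the general solution. They do not exclude
particular exact solutions in other models, or integrability on the
single level $E=0$, where many more potentials are solvable
\cite{fss,so}. We have also not decided whether Liouvillian first
integrals can exist for transcendental models outside the list which
violate $(*)$.

\end{document}
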